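# Exact algorithmic thresholds of simulated annealing for every polynomial time scaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations by Angelini et al. suggest that the algorithmic threshold of Simulated Annealing in random $K$-Sat rises when the running time goes from quadratic to cubic. We prove that a dependence of this kind survives the infinite-size limit, and determine it completely for $K=2$. For every real $z>1$, running time $N^z$ has a sharp threshold $\alpha(z)$, fixed by one equation for the cavity fields. The threshold is continuous and strictly increasing in $z$, does not depend on prefactors, and lies at distance $\Theta(1/z)$ from the satisfiability threshold. The linear cooling schedule attains it, and no cooling schedule exceeds it. For every $K\ge3$ we prove that the threshold is zero in quasi-linear time, and at least the pure-literal threshold for every $z>1$.

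## I. Introduction

The algorithmic threshold of a random optimization problem is the constraint density up to which a given algorithm finds solutions efficiently. Angelini, Avila-González, D'Amico, Machado, Mulet and Ricci-Tersenghi [1] argued that this number depends on which polynomial running time is allowed. For Simulated Annealing (SA) on random 3-Sat they measured thresholds near $4.04$ in quadratic time and $4.11$ in cubic time. They also observed a dependence on the prefactor, found no gain from quartic time in 4-Sat, and conjectured that entropic barriers are responsible. Superlinear scalings have since been used in benchmarks [2]. This evidence comes from finite sizes, so it leaves open whether distinct polynomial thresholds exist as $N\to\infty$.

To our knowledge, no rigorous result settles this question for SA on random $K$-Sat, for any $K$. For large $K$, Glauber dynamics with gradual insertion of the clauses reaches the reconstruction threshold in a fixed polynomial time [3], but this does not separate different exponents. Strong lower bounds for SA are known on specially constructed instances [4]. Trade-offs between time and signal strength in inference [5] come from changing the algorithm, rather than from running one dynamics for longer.

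Random 2-Sat is a natural test case. It is satisfiable up to $\alpha_s=1$ [6], its equilibrium cavity solution is rigorous [7], and WalkSAT solves it in linear time at every $\alpha<1$ [8]. We show that SA behaves very differently. It needs time $N^{z(\alpha)+o(1)}$, where

$$
z(\alpha)=1+\frac1{2\theta(\alpha)},\qquad \alpha\,\mathbb E\,e^{\theta(\alpha)h}=1, \tag{1}
$$

and $h$ is the cavity field. Inverting this relation gives a different threshold for every exponent.

The mechanism is related to the rare-region relaxation of Griffiths phases [9], and Eq. (1) resembles the moment condition for random walks in random environments [10]. The new ingredients are matching bounds for the actual out-of-equilibrium algorithm, including densities at which the formula has a giant component.

## II. Methods

We approach the threshold from both sides. Above it, we find clauses in which each literal starts a long chain of implications. Satisfying such a clause requires crossing an entropic barrier on one of its two sides. Two barriers of height $G$ occur with probability about $e^{-2\theta G}$, so the formula contains traps with $G$ close to $\ln N/(2\theta)$. Section V shows that no cooling schedule avoids all of them.

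Below the threshold, we follow each violated clause at zero temperature. Most are repaired by a short sequence of flips. Near the others, we bound the dynamics from above and below by dynamics on two trees, whose relaxation times we estimate with the sharp exponent. This is done in Section VI.

Throughout, "w.h.p." means with probability tending to one. Constants $c,C>0$ do not depend on $N$ and may change from line to line.

## III. The $K$-Sat problem and the annealing dynamics

The formula $\Phi$ has $N$ variables and $\lfloor\alpha N\rfloor$ independent uniform clauses, each on $K$ distinct variables. The energy $U$ counts violated clauses. A step picks a uniform variable and flips it with probability $\min(1,e^{-\beta\Delta U})$. The running time $t$ counts steps, and a sweep is $N$ steps.

A *cooling schedule* is any sequence $0\le\beta_1\le\dots\le\beta_t\le\infty$. It may depend on $N$ and $\alpha$, but not on the instance or the trajectory. The initial assignment is uniform. The *linear schedule* of Ref. [1] lowers $T=1/\beta$ from a fixed $T_0$ to zero in equal decrements, with one sweep per temperature. Zero-temperature Monte Carlo (ZTMC) accepts exactly the flips with $\Delta U\le0$.

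It is convenient to write a proposal as "set variable $v$ to value $b$", which is void if $v$ already has that value. We use three elementary tools.

**Comparison.** For each variable in a set $V$, declare one literal positive. Order assignments by their sets of true positive literals. Call a 2-clause *mixed* if it has one positive and one negative literal.

Let $\Psi\subset\Phi$ consist of mixed clauses on $V$, and suppose no other clause contains a positive literal. Run $X$ on $\Phi$ and $Y$ on $\Psi$ with the same proposals on $V$, the same temperatures and the same acceptance randomness. Then the relation $X\le Y$ on $V$ is preserved. Indeed, in $\Psi$ the cost of making a positive literal true is nonincreasing in the other variables, and the remaining clauses can only add to that cost.

If one additional clause contains a positive literal $x$, it lowers the cost by at most one. The comparison then holds after adding the unit clause $(x)$ to $\Psi$. Exchanging positive and negative gives lower bounds.

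**Cooling inequalities.** Consider a formula on $V$ with $Z_0$ solutions, and a chain $Y$ that chooses uniformly among the $2|V|$ proposals. The weight $e^{-\beta U}$ is invariant at inverse temperature $\beta$ and nonincreasing in $\beta$. By induction, from the uniform start,

$$
\mathbb P(Y_k=\sigma)\ge2^{-|V|}e^{-\beta_kU(\sigma)}. \tag{2}
$$

Next put $w_\beta=e^{-\beta(U-1)}\mathbf 1_{U\ge1}$, which is also nonincreasing in $\beta$. Let $Q_i$ be the kernel of step $i$, killed on reaching a solution. By detailed balance, $w_{\beta_i}Q_i$ equals $w_{\beta_i}$ minus the flux into the solutions. This flux has mass at most $Z_0$, because $w_\beta\le1$. Hence

$$
w_{\beta_1}Q_1\cdots Q_k\ge w_{\beta_k}-\rho,\qquad \rho\ge0,\quad \|\rho\|_1\le kZ_0. \tag{3}
$$

**Exploration.** To *query* a literal $w$ is to reveal all hidden clauses containing $\neg w$. A *collision* occurs when another literal of a revealed clause lies on a variable already seen. Such a clause is set aside.

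After $k=o(N)$ queries and revealed clauses, the hidden clauses are independent and uniform among those avoiding the negations of the queried literals. The next query therefore reveals a binomial number of clauses, with mean $K\alpha/2+O((k+1)/N)$. This has two consequences.

- **(E1)** A prescribed tree of size $s$ on new variables has probability $e^{O(s(k+s)/N)}$ times its probability under Poisson branching.
- **(E2)** While at most $k$ objects are revealed, the offspring numbers and collision indicators are jointly dominated by independent Poisson variables, of any fixed mean above $K\alpha/2$, and independent Bernoulli variables of mean $O(k/N)$.

## IV. Algorithmic thresholds from the cavity fields

In Sections IV–VI we take $K=2$ and $0<\alpha<1$. Let $\mathcal T$ be the following random tree of literals. Every vertex $w$ has Poisson($\alpha$) *straight* children $y$, with clauses $w\to y$. Independently, it has Poisson($\alpha$) *turning* children, with clauses $\neg w\to y$.

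In a finite tree, let $\mu_w$ be uniform on the solutions of the subtree of $w$, and put $h_w=\ln[\mu_w(w\text{ false})/\mu_w(w\text{ true})]$. Then

$$
h_w=\sum_{y\text{ straight}}u(h_y)-\sum_{y\text{ turning}}u(h_y),\qquad u(h)=\ln(1+e^h). \tag{4}
$$

Let $R(w)$ consist of $w$ and its descendants along straight edges. Its size $\xi$ has an exponential tail because $\alpha<1$. Setting all of $R(w)$ true maps solutions of the subtree to solutions, so

$$
u(h_w)\le |R(w)|\ln2. \tag{5}
$$

The *layer* of a vertex is the number of turning edges between it and the root. The tree splits into *blocks*. One block is $R(\text{root})$. In addition, each $w$ has a block in the next layer, namely the union of $R(y)$ over its turning children. The sizes of these further blocks are independent copies of $\xi-1$.

Let $\mathcal T_d$ be the finite tree formed by layers $0,\dots,d$, and let $h^{(d)}$ be its root field. Declare $w$ positive in even layers and $\neg w$ positive in odd layers. Every clause of $\mathcal T$ is then mixed.

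**Lemma 1.** *For every $A>0$ there are $c,C>0$ such that, with probability at least $1-Ce^{-Ad}$, any two finite subtrees containing $\mathcal T_d$ have root fields within $e^{-cd}$ of each other.*

Thus $h=\lim h^{(d)}$ exists almost surely. Its law is symmetric and is obtained by iterating Eq. (4) from zero fields; it is the cavity distribution of Ref. [7]. Deleting a subtree amounts to setting its field to $-\infty$, so Eq. (4) gives

$$
h^{(1)}\le h^{(3)}\le\dots\le h\le\dots\le h^{(2)}\le h^{(0)}. \tag{6}
$$

Write $m_\alpha(\lambda)=\mathbb E e^{\lambda h}$ for $\lambda>0$.

**Lemma 2.**

*(a) If $\alpha m_\alpha(\lambda)<1$, then $\alpha\mathbb E e^{\lambda h^{(r)}}<1$ for some even $r\ge2$.*

*(b) If $\alpha m_\alpha(\lambda)>1$, then $\alpha\mathbb E[e^{\lambda h^{(r)}};|\mathcal T_r|\le M]>1$ for some odd $r$ and some $M$.*

*Both conclusions persist in a neighborhood of $(\alpha,\lambda)$.*

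These lemmas are proved in Appendix A. Our main result is the following.

**Theorem 1.** *The equation $\alpha m_\alpha(\theta)=1$ has a unique positive root $\theta(\alpha)$, which decreases continuously and strictly from $\infty$ to $0$ on $(0,1)$. For $z>1$, define $\alpha(z)$ by $\theta(\alpha(z))=1/(2(z-1))$, and let $t=N^{z+o(1)}$.*

*(a) If $\alpha<\alpha(z)$, both ZTMC and SA with the linear schedule end in a solution w.h.p.*

*(b) If $\alpha(z)<\alpha<1$, then for every cooling schedule, w.h.p. SA visits no solution.*

*Moreover, $1-\alpha(z)=\Theta(1/z)$ as $z\to\infty$.*

We first prove the statements about $\theta$. By Lemma 2 and Eq. (6), the sets $\{\alpha m<1\}$ and $\{\alpha m>1\}$ are open. For each $\alpha$, the first contains small $\lambda$, by Eq. (5), and the second contains large $\lambda$. Also, $m=\mathbb E\cosh\lambda h$ is strictly increasing in $\lambda$ where it is finite. The root therefore exists, is unique, and is continuous in $\alpha$.

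For monotonicity, view Eq. (4) as a map on distributions. Its output is a sum of Poisson($2\alpha$) independent terms $\pm u(h)$ with fair signs. This map preserves convex order, because $f(u(h))+f(-u(h))$ is convex whenever $f$ is. It also increases with $\alpha$ in convex order, since raising $\alpha$ adds independent centered terms. Each iterate from zero at density $\alpha$ is thus below the cavity law at any $\alpha'>\alpha$. Fatou's lemma gives $m_\alpha\le m_{\alpha'}$, so $\theta$ is strictly decreasing. Equation (5) gives $\theta\to\infty$ as $\alpha\to0$.

Next put $p=e^{-u(h)}$ and $q=1-p$. By Eq. (4) and symmetry,

$$
\ln m_\alpha(\theta)=\alpha\,\mathbb E[\cosh\theta u(h)+\cosh\theta u(-h)-2].
$$

Subtracting $\alpha(m-1)$ and using $m=1/\alpha$ yields

$$
\frac{\alpha-1-\ln\alpha}{\alpha}=\mathbb E\chi,\qquad
\chi=\tfrac12(1-p^\theta)(1-q^\theta)(p^{-\theta}+q^{-\theta}). \tag{7}
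$$

Since $\mathbb P(h=0)\ge e^{-2}$, we have $\mathbb E\chi\ge e^{-2}(\theta\ln2)^2$. For $\theta\le1/2$ we also have $\chi\le\theta^2u(h)u(-h)e^{u(|h|)/2}\le C\theta^2$. Hence $\theta=\Theta(1-\alpha)$ as $\alpha\to1$, which proves the remaining claims about $\theta$ and $\alpha(z)$.

Equation (7) also gives explicit values. At $\theta=1$, $\chi$ is identically $1/2$. Thus $\alpha(3/2)\approx0.4639$ is the root of $\ln\alpha=\alpha/2-1$. At $\theta=1/2$, we have $\chi=s(s-1)/(2s+2)$ with $s=\sqrt p+\sqrt q\le\sqrt2$, which gives $\alpha(2)>0.65$.

Both dynamical parts of the theorem use a bound on relaxation times. Consider a finite tree formula. At each vertex $v$, order the straight children, and separately the turning children. Define

$$
A_v=\prod_{y\text{ straight}}e^{-u(h_y)},\qquad B_v=\prod_{y\text{ turning}}e^{-u(h_y)}.
$$

For a child $y$ of $v$, let $s_y$ be the sum of $u(h)$ over its earlier siblings of the same type. Let $\hat y\in\{v,\neg v\}$ be the literal that implies $y$, and put $\omega_y=e^{h_y+s_y}\mu_v(\hat y\text{ true})$. Note that $\omega_y\le1/(A_v+B_v)$.

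**Lemma 3.** *The walk on solutions that performs each allowed flip at rate one has relaxation time at most $\sum_v\kappa_v$, where*

$$
\sqrt{\kappa_v}=(A_v+B_v)^{-1/2}+\sum_{y\text{ child of }v}\sqrt{\omega_y\kappa_y}. \tag{8}
$$

The proof is in Appendix B.

## V. Failure above the threshold

We prove Theorem 1(b). Choose $\lambda>\theta$ and $\varepsilon>0$ with $2\lambda(z-1+\varepsilon)<1$, and take $r,M$ from Lemma 2(b).

### A. Construction of the traps

A *decoration* is a possible value of $\mathcal T_r$ with at most $M$ vertices. Let $P_k(g)$ be the probability that $k$ independent copies of $\mathcal T_r$ are decorations whose root fields sum to $g$.

By Lemma 2(b), $\sum_g\alpha^kP_k(g)e^{\lambda g}$ grows exponentially in $k$. The sum has polynomially many terms, and those with $g\le0$ contribute at most one. Hence there are $L_0$ and $G_0>0$ with

$$
\alpha^{L_0}P_{L_0}(G_0)\ge e^{-\lambda G_0}. \tag{9}
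$$

Take a multiple $L$ of $L_0$ such that $G=G_0L/L_0=(z-1+\varepsilon)\ln N+O(1)$. A *half-trap* is a tree built as follows.

- It has a straight path $x\to v_1\to\dots\to v_L$, called the spine.
- Its root $x$ has $D=\lceil\sqrt L\rceil$ further straight children, all of them leaves.
- Each $v_i$ is the root of a decoration with field $g_i$. In each successive group of $L_0$ spine vertices, the $g_i$ sum to $G_0$.

In particular, the sum of the $g_i$ over any interval is at least $-C$.

The neighborhood of $x$ has probability $e^{-O(D\ln D)}$. By Eq. (9), the expected number of suitable spines starting at $v_1$ is at least $e^{-\lambda G}$. A tree of size $O(L)$ contains only $O(L)$ candidate spines. Therefore

$$
\mathbb P(\mathcal T_r\text{ is a half-trap})\ge e^{-\lambda G-o(L)}.
$$

A *trap* is a clause $x\lor x'$ whose two literals, explored to layer $r$, give disjoint half-traps without collisions. Its probability under Poisson branching is at least $N^{-1+3c}$ for some $c>0$.

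Reveal $N^{1-c}$ hidden clauses in turn and explore around each, abandoning an attempt after $C\ln N$ clauses. All degrees are at most $\ln N$ w.h.p., so (E1) applies with factor $1+o(1)$ to every attempt. Thus $\Phi$ contains $\lfloor N^c\rfloor$ disjoint traps w.h.p.

### B. Dynamics in a half-trap

**Lemma 4.** *Add the unit clause $(x)$ to a half-trap, and run the chain of Eq. (2) with any cooling schedule of length at most $e^G/L$. At the end, $x$ is false with probability at least $e^{-C\sqrt L}$.*

*Proof.* We divide the run into three stages. If the schedule ends during one of the first two, the bound obtained up to that point suffices.

*First stage: $\beta\le\sqrt L$.* Compare with the star formed by $x$, its $D$ leaves and the unit clause. By Eq. (2), all variables of the star are false at the end of this stage with probability at least $2^{-D-1}e^{-\sqrt L}$. Condition on this event. By monotonicity, we may now set every positive literal of the decorated spine to true. The state then belongs to the set $\Omega$ of assignments that violate only the unit clause.

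*Second stage: the next $L^6$ steps.* No uphill move is accepted, except with probability $L^6e^{-\sqrt L}$. While $x$ is held false, the number of false leaves dominates a Binomial$(D,1/2)$ variable. Flipping $x$ is uphill when two leaves are false, so $x$ stays false with probability $1-o(1)$.

Apply Lemma 3 to the decorated spine, ordering the spine child first. We have $B_{v_i}\ge2^{-M}$ and $\omega_{v_{i+1}}\le e^{h_{v_{i+1}}-h_{v_i}}\le e^{-g_i}$. Hence

$$
\sqrt{\kappa_{v_i}}\le C+e^{-g_i/2}\sqrt{\kappa_{v_{i+1}}},
$$

and $\kappa_{v_i}=O(L^2)$. The relaxation time is therefore $O(L^4)$ steps. The chain is lazy and $\ln|\Omega|=O(L)$, so after this stage its law is within $o(1)$ of uniform on $\Omega$.

*Third stage: the rest of the run.* Let $Z_F$ count the solutions of the decorated spine with all $v_i$ false. Then $|\Omega|\ge2^DZ_F$, while the half-trap with its unit clause has $Z_0=e^{-G}Z_F$ solutions.

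At most $(CL)^{3j+2}Z_F$ assignments of the decorated spine violate $j$ clauses. Indeed, the spine has at most $j+1$ runs of true vertices. Each run has $O(L^2)$ positions and multiplies the count by $e^{-\sum g_i}\le C$. There are also at most $j$ violated decorations, each with $O(L)$ choices of position and state.

For $\beta\ge\sqrt L$, the $w_\beta$-mass outside $\Omega$ is consequently at most

$$
2^DZ_F\sum_{j\ge1}(CL)^{3j+2}e^{-\beta j}
+Z_F\sum_{i,j\ge0}D^i(CL)^{3j+2}e^{-\beta(i+j-1)_+}=o(|\Omega|).
$$

The first sum covers $x$ false. The second covers $x$ true with $i$ false leaves.

The law at the start of this stage is thus within $o(1)$ of $w_\beta/|\Omega|$. By Eq. (3), the final state lies in $\Omega$ with probability at least $1-o(1)-(e^G/L)Z_0/|\Omega|=1-o(1)$. ∎

### C. Many traps together

Let $V$ be the set of variables in the $\lfloor N^c\rfloor$ traps. Generate a step of SA as follows. Draw each proposal $(v,b)$ with $v\in V$ with probability $1/N$. If it is void, or if none is drawn, propose flipping a uniform variable outside $V$ instead. Every flip is then proposed with probability $1/N$, as required.

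Because $r$ is odd, the central clause is the only clause outside a half-trap that contains one of its positive literals. On each half-trap, SA is therefore dominated by the chain of Lemma 4.

Condition on which half-trap, if any, is addressed at each step. The dominating chains are then independent, and each follows a cooling schedule. W.h.p. each receives at most $N^{z-1+\varepsilon/2}\le e^G/L$ proposals. At any fixed time, the probability that all central clauses are satisfied is at most

$$
\big(1-e^{-2C\sqrt L}\big)^{\lfloor N^c\rfloor}\le e^{-N^{c/2}}.
$$

A union bound over time proves Theorem 1(b). ∎

## VI. Success below the threshold

We prove Theorem 1(a). The last $\Theta(t/\ln N)$ steps of the linear schedule have $\beta\ge(z+1)\ln N$, and w.h.p. they contain no uphill move. It is thus enough to bound the solution time of ZTMC from an arbitrary assignment.

Give every proposal $(v,b)$ a Poisson clock of rate one. Nonvoid proposals arrive at rate $N$ and reproduce ZTMC, so one unit of time corresponds to one sweep.

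Fix $\lambda<\theta$ with $1/(2\lambda)<z-1$, and take $r$ from Lemma 2(a). Choose $\varepsilon$ small, and then $\delta$ much smaller. Put $d_0=\lceil\delta\ln N\rceil$.

### A. Easy and hard clauses

Place a token on every violated clause. An accepted flip repairs at least as many clauses as it violates. Move tokens from the repaired clauses to the newly violated ones, and delete those left over. We must show that all tokens disappear.

A *repair tree* for a clause $\Gamma$ is a tree of literals on distinct variables, rooted at a literal of $\Gamma$, with the following property: any clause other than $\Gamma$ that contains the negation of a member also contains a child of that member.

**Lemma 5 (any $K$).** *If $\Gamma$ has a repair tree of size $s$, a token on $\Gamma$ is deleted within time $s$ with probability at least $e^{-(4+2K)s}$.*

*Proof.* Use one unit of time per depth, deepest first. During the interval for depth $j$, require each member at depth $j$ to receive exactly one proposal, which sets it true. Require that members at depth $j+1$ receive none, and that the variables of $\Gamma$ receive no other proposals. This event has at least the stated probability.

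As long as $\Gamma$ is violated, each prescribed flip creates no violation, because the children of the flipped literal are true. One of these flips eventually repairs $\Gamma$ and deletes the token. ∎

Call a clause *easy* if it has a repair tree of size at most $\varepsilon\ln N$, and *hard* otherwise. Call a block *large* if its size exceeds $\varepsilon\ln N$.

Explore $\Phi$ from each literal $x$ up to layer $2d_0$. W.h.p. every such exploration has the following properties.

1. It has size at most $N^{C\delta}$, with $C$ independent of $\delta$.
2. All its blocks have size $O(\ln N)$, and only $O(1)$ of them are large.
3. It has at most one collision. If it has one, layers $0,1,2$ have total size at most $\varepsilon\ln N$.

To verify these, use (E2) with a Poisson mean below one. Block sizes are dominated by independent variables with exponential tails. Except with probability $N^{-3}$, a layer of size $n$ is followed by one of size at most $C\max(n,\ln N)$, which gives property 1. The probability of $J$ large blocks is at most $N^{(C\delta-c\varepsilon)J}$. Together with the exponential tail, this gives property 2. Two collisions have probability $O(N^{4C\delta-2})$. One collision together with large initial layers has probability $O(N^{2C\delta-1-c\varepsilon})$. All exceptional probabilities are $o(1/N)$.

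*If the exploration from $x$ has a collision, every clause $\Gamma=x\lor y$ is easy.* If $\Gamma$ is the clause set aside, $R(x)$ is a repair tree. Otherwise $y$ is a turning child of $x$. Then $R(x)$ or $R(y)$ is a repair tree, unless the clause set aside is $\neg v\lor\neg w$ with $v\in R(x)$ and $w\in R(y)$. In that case, extend $R(x)$ at $v$ by the negations of the vertices on the path from $w$ to $y$, together with the blocks of those vertices. This is a repair tree whose variables lie in layers $0,1,2$.

A hard clause therefore has a neighborhood without collisions. In that neighborhood, an edge is easy unless its lower endpoint lies in a large block. By property 2, some layer between $1$ and $2d_0$ has no large block. It follows that **every connected cluster of hard clauses has size $O(\ln N)$**.

### B. Relaxation near a hard clause

Let $x$ be a literal of a hard clause. By property 2, we can choose $d\in[d_0+r,2d_0-1]$ such that layers $d-r,\dots,d+1$ contain no large block.

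**Lemma 6.** *W.h.p., for all such $x$ and $d$, the trees $\mathcal T_d$ and $\mathcal T_{d+1}$ explored from $x$ have relaxation times at most $N^{1/(2\lambda)+O(\varepsilon)}$.*

*Proof.* We treat $\mathcal T_d$; the other case is identical. Order the children of each type by decreasing subtree size. Iterating Eq. (8) bounds the relaxation time by $|\mathcal T_d|^3\max_\gamma W(\gamma)$, where $\gamma=(v_0,\dots,v_k)$ ranges over downward paths and

$$
W(\gamma)=\frac{\omega_{v_1}\cdots\omega_{v_k}}{A_{v_k}+B_{v_k}}.
$$

Write $h_i=h_{v_i}$ and $s_i=s_{v_i}$.

*A rough bound.* For $0<i<k$, the factor $e^{h_i}\mu_{v_i}(\hat v_{i+1}\text{ true})$ is at most one if the path continues straight, and at most $2^{|R(v_i)|}$ if it turns. The final factor is at most $1/A_{v_k}\le2^{|R(v_k)|}$. Equation (5) also bounds $e^{s_i}$ through the sets $R$ of the earlier siblings. All these sets are disjoint and lie in blocks met by $\gamma$. Thus

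$$
\log_2W(\gamma)\le\text{total size of the blocks met by }\gamma. \tag{10}
$$

*A telescoping bound.* For $i<k$, let $a_i$ be the sum of $u(h)$ over the other children of $v_i$ of the same type as $v_{i+1}$. Let $b_i$ be the sum over the opposite type. At the last vertex, let $a_k,b_k$ be the sums over the two types.

The literal $\hat v_{i+1}$ has field $H=u(h_{i+1})+a_i-b_i=\pm h_i$. Using $2u(H)\ge H+|H|$ and $u(h)\ge h$, we obtain

$$
\begin{aligned}
2\ln\omega_{v_{i+1}}&\le h_{i+1}-|h_i|+b_i-a_i+2s_{i+1},\\
-2\ln(A_{v_k}+B_{v_k})&\le a_k+b_k-|h_k|.
\end{aligned} \tag{11}
$$

Call $v_i$ *ordinary* if the path continues to its first straight child, and *special* otherwise. The last vertex is special. We always have $s_{i+1}\le a_i$, and $s_{i+1}=0$ at ordinary vertices. Define

$$
S(\gamma)=\sum_{\text{ordinary}}(b_i-a_i)+\sum_{\text{special}}(a_i+b_i).
$$

Let $\gamma'$ be the part of $\gamma$ in layers at most $d-r$. Sum Eq. (11) along $\gamma'$, and apply Eq. (10) to the remainder. If $\gamma$ continues beyond $\gamma'$, the one uncancelled field $h_j\le u(h_j)$ is included in the last term of $S(\gamma')$. Therefore

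$$
2\ln W(\gamma)\le S(\gamma')+2r\varepsilon\ln N. \tag{12}
$$

*A first moment.* A path turns at most $2d_0$ times. Moving to a child that is not first of its type at least halves the subtree size. By property 1, a path therefore has at most $C\delta\ln N$ special vertices.

Work now in the Poisson tree, and sum over all paths and all choices of that many special positions, including every turn. With these positions prescribed, the side trees along a path are independent Poisson trees.

An ordinary term has the law of $-h^{(n)}$ for some $n\ge r$, and this is stochastically below $h^{(r)}$. For even $n$, this follows from Eq. (6) and the symmetry of $h$. For odd $n$, it follows from

$$
-h^{(n)}\le\sum_{\text{turning}}u(h_y^{(n-1)})-\sum_{\text{straight}}u(h_y^{(n-2)})\overset{d}{=}h^{(n-1)}.
$$

Each ordinary vertex thus contributes a factor at most $\zeta=\alpha\mathbb Ee^{\lambda h^{(r)}}<1$ to the expected sum of $e^{\lambda S}$. Each special vertex contributes a bounded factor, because

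$$
\mathbb Ee^{\lambda(a_i+b_i)}\le\exp\big[2\alpha\,\mathbb E(1+e^{h^{(r)}})^\lambda\big]<\infty.
$$

On the route from the root to $v_0$, each edge contributes $\alpha\le\zeta$, and there are at most $2d_0$ turns. Summing geometric series between successive special positions and turns bounds the expected sum by

$$
\big(C/(1-\zeta)\big)^{C\delta\ln N}=N^{O(\delta)}.
$$

By Markov's inequality, all the sums $S(\gamma')$ are at most $(1+\varepsilon)\ln N/\lambda$, except with probability $N^{-1-\varepsilon+O(\delta)}$. Transfer this to $\Phi$ by (E1), and take a union bound over $x$ and $d$. Equation (12) completes the proof. ∎

### C. Removing all violations

Clauses omitted from $\mathcal T_d$ meet its variables only through literals $w$ of layer $d$. These are negative when $d$ is odd and positive when $d$ is even. Hence the dynamics on $\mathcal T_d$ and $\mathcal T_{d+1}$ provide bounds

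$$
X^-\le X\le X^+
$$

on their common variables, whatever the initial state of $X$. Here $X^+$ starts with all positive literals true, and $X^-$ with all of them false. Both starting states are solutions of their trees, and both chains remain solutions.

Suppose that $X$ violates the hard clause containing $x$. Write this clause as $v\to w$ in positive literals. Then $v$ is true in $X^+$, and so is $w$. Likewise $w$ is false in $X^-$, and so is $v$. In particular, $X^+$ and $X^-$ disagree at $x$.

By Lemma 6 and property 1, both chains are within $1/N$ of equilibrium after a time $\tau=N^{1/(2\lambda)+O(\varepsilon)}$. By Lemma 1 with $A=2/\delta$, and by (E1), w.h.p. their equilibrium root fields differ by at most $N^{-c}$ for all $x$. Since the chains are ordered, their probability of disagreement is the difference of their marginals. Thus, from any start, each hard clause is violated at time $\tau$ with probability $O(N^{-c})$.

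A hard cluster has only $O(\ln N)$ clauses, and tokens move between clauses that share a variable. Within time $\tau$, a given token is therefore deleted or reaches an easy clause with probability at least $1/2$. By Lemma 5, it is deleted within time $\tau+\ln N$ with probability at least $N^{-8\varepsilon}/2$, from any state.

After $N^{8\varepsilon}\ln^2N$ such periods, all tokens have disappeared w.h.p. This takes $N^{1+1/(2\lambda)+O(\varepsilon)}$ steps, which is $o(t/\ln N)$ for small $\varepsilon$. Theorem 1(a) follows. ∎

## VII. Summary and discussion

The table collects the thresholds. The quasi-linear row and the last column are proved in Appendix C, where $\alpha_p(K)$ denotes the pure-literal threshold.

| Running time | $K=2$ | $K\ge3$ |
|---|---|---|
| $N(\ln N)^C$ | $0$ | $0$ |
| $N^z$, any $z>1$ | exactly $\alpha(z)$, from Eq. (1) | $\ge\alpha_p(K)$ |
| $N^{3/2}$ | $0.4639\ldots$ | $\ge\alpha_p(K)$ |
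| $N^2,N^3,N^4,\ldots$ | $0.65<\alpha(2)<\alpha(3)<\alpha(4)<\cdots<1$ | $\ge\alpha_p(K)$ |

For random 2-Sat, the scenario proposed in Ref. [1] holds in a stronger form than was observed. There is a continuum of thresholds, and it does not saturate at any exponent. The barriers are entropic, as conjectured there: ZTMC never raises the energy, yet it has the best exponent among all cooling schedules.

Two features of the finite-size picture do not carry over to this model. The threshold at time $AN^2$ is independent of $A$. In particular, it does not approach the linear-time threshold as $A\to0$.

The exact curve is proved only for $K=2$. For $K\ge3$ we separate quasi-linear time from every power $N^z$ with $z>1$, but not one such power from another. Our results also show that any further polynomial thresholds must lie at or above $\alpha_p(K)$. Whether the quadratic and cubic thresholds measured for $K=3,4$ remain distinct as $N\to\infty$ is still open.

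## Appendix A: Estimates on the cavity fields

**Proof of Lemma 1.** We use the identity $u(h)-u(-h)=h$ together with sign symmetry, in the spirit of the uniqueness proof of Ref. [7]. The additional work gives an arbitrarily large rate $A$ for the exceptional probability.

Call $w$ *small* if $|R(w)|\le M$. The expected number of vertices in layer $d$ whose path meets more than $d/2$ blocks of size above $M$ is at most

$$
(2\mathbb E\xi)^{d+1}\,\mathbb E[\xi;\xi>M]^{d/2}.
$$

For large $M$ this is at most $Ce^{-Ad}$. Outside this event, every path to layer $d$ contains at least $d/2$ small vertices other than the root.

Truncate $\mathcal T$ after $k$ generations. For $j\ge1$, call a rooted subtree *$j$-admissible* if it contains every vertex $w$ with fewer than $j$ small vertices on the path $(\text{root},w]$. Let $I_j$ be the smallest interval containing the root fields of all such subtrees.

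Choose $\eta\in(0,1)$ with $\alpha(1+\eta)<1$ and $(1+\eta)(1-2^{-M})\le1$. Writing $|I|$ for the length of an interval, put

$$
\Delta=\sum_{j\ge1}(1+\eta)^j|I_j|,\qquad \Delta'=\sum_{j\ge1}(1+\eta)^j|u(I_j)|.
$$

Passing to a small child lowers $j$ by one. When $j=1$, such a child contributes a value in $[0,M\ln2]$. Equation (4) therefore gives

$$
\Delta\le\sum_{y\text{ child}}(2M+E_y),\qquad E_y=(1+\eta)^{\mathbf 1[y\text{ small}]}\Delta'_y.
$$

For small $y$, the slope of $u$ on the relevant intervals is at most $1-2^{-M}$. Hence $0\le E_y\le\Delta_y$ in all cases.

Exchanging the two types of children of $y$ preserves the law of its subtree and replaces each $I_j$ by $-I_j$. Since $|u(I)|+|u(-I)|=|I|$, it follows that $\mathbb E[E_y\mid\Delta_y]\le(1+\eta)\Delta_y/2$. By convexity, $\phi_k=\mathbb Ee^{s\Delta}$ satisfies

$$
\phi_{k+1}\le\exp\Big\{2\alpha\Big[e^{2sM}\Big(1+\tfrac{1+\eta}2(\phi_k-1)\Big)-1\Big]\Big\},\qquad\phi_0=1.
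$$

At $s=0$, this map has slope $\alpha(1+\eta)<1$ at its fixed point $1$. For small $s>0$ it therefore preserves some interval $[1,\phi_*]$. Uniformly in $k$,

$$
\mathbb P\big(|I_j|>(1+\eta)^{-j/2}\big)\le\phi_*e^{-s(1+\eta)^{j/2}}.
$$

Take $j=\lceil d/2\rceil$. Outside the first exceptional event, each finite subtree containing $\mathcal T_d$ is $j$-admissible for all large $k$. Fatou's lemma finishes the proof. ∎

**Proof of Lemma 2.** Part (b) follows from Eq. (6) and monotone convergence. The truncated expectation is a finite sum, continuous in $(\alpha,\lambda)$.

For part (a), write $m=m_\alpha(\lambda)$ and choose $m<m'<1/\alpha$. The function $xe^{-\alpha x}$ increases on $[0,1/\alpha]$. Thus, for small $\eta>0$,

$$
me^{-\alpha m}e^{\alpha(1+\eta)m'}<m'. \tag{A1}
$$

Define $h^{r,0}=-\infty$ and

$$
h^{r,k+1}=\sum_{\text{straight}}u(h_y^{r,k})-\sum_{\text{turning}}u(h_y^{(r-1)}).
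$$

These variables increase with $k$ to $h^{(r)}$, and differ from it with probability at most $\alpha^k$. Their moments $m_k=\mathbb Ee^{\lambda h^{r,k}}$ obey

$$
m_{k+1}=c_r\exp\big\{\alpha\big[\mathbb E(1+e^{h^{r,k}})^\lambda-1\big]\big\},
$$

where $c_r=\mathbb E\exp[-\lambda\sum_{\text{turning}}u(h_y^{(r-1)})]$. The constants $c_r$ converge to a limit $c_\infty$, and $m$ satisfies the same equation with $c_\infty$ and $h$.

The function $\psi(x)=[(1+e^x)^\lambda-(1+\eta)e^{\lambda x}]_+$ is bounded and continuous. The equation for $m$ gives $c_\infty e^{\alpha(\mathbb E\psi(h)-1)}\le me^{-\alpha m}$. If $m_k\le m'$, then

$$
m_{k+1}\le c_r\exp\big\{\alpha\big[(1+\eta)m'+\mathbb E\psi(h^{(r)})+\alpha^k\|\psi\|_\infty-1\big]\big\}.
$$

By Eq. (A1), the right side is below $m'$ whenever $r$ and $k$ are at least some $k_0$.

For this fixed $k_0$, the limit of $h^{r,k_0}$ as $r\to\infty$ is at most $h$. Moreover, $h^{r,k_0}$ is bounded above by the size of $k_0$ generations of a Poisson tree, which has all exponential moments. Dominated convergence gives $m_{k_0}<m'$ for large even $r$. Induction now yields $\mathbb Ee^{\lambda h^{(r)}}\le m'$.

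With $r$ and $k_0$ fixed, the base case and the inductive step are two strict inequalities between quantities continuous in $(\alpha,\lambda)$. Both persist in a neighborhood. ∎

## Appendix B: Relaxation on tree formulas

**Proof of Lemma 3.** We use a martingale decomposition of the variance, a standard device on trees [11]. Let

$$
\mathcal E_v(f)=\sum_{\{\sigma,\sigma'\}}\mu_v(\sigma)\big(f(\sigma)-f(\sigma')\big)^2,
$$

where the sum runs over pairs of solutions of the subtree of $v$ that differ by one flip. We prove by induction that

$$
\mu_v(v)\,\mu_v(\neg v)\big(\mathbb E[f\mid v]-\mathbb E[f\mid\neg v]\big)^2\le\kappa_v\mathcal E_v(f). \tag{B1}
$$

Start from each of the two conditional measures, and condition the unforced children to be true, one at a time in the chosen order. Just before $y$ is treated, the conditioning event has probability $\mu_v(\hat y\text{ false})e^{-s_y}$. Under this conditioning, the subtree of $y$ has law $\mu_y$ and is independent of the rest. By induction and convexity of $\mathcal E_y$, conditioning on $y$ changes the mean of $f$ by at most

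$$
\big[\kappa_ye^{h_y+s_y}\mathcal E_v(f)/\mu_v(\hat y\text{ false})\big]^{1/2}.
$$

Once all children are true, the two measures differ only by flipping $v$. Each of the two conditioning events has probability $A_vB_v/(A_v+B_v)$. The two means therefore differ by at most $[\mathcal E_v(f)(A_v+B_v)/(A_vB_v)]^{1/2}$.

Add these changes and multiply by $[\mu_v(v)\mu_v(\neg v)]^{1/2}=\sqrt{A_vB_v}/(A_v+B_v)$. This gives Eq. (B1) with $\kappa_v$ as in Eq. (8).

Finally, reveal the variables with parents before children. When $v$ is reached, either it is forced, or its subtree has law $\mu_v$ independently of the rest. By Eq. (B1) and convexity, the corresponding martingale increment has variance at most $\kappa_v\mathcal E_{\rm root}(f)$. Summing over $v$ proves the lemma. ∎

## Appendix C: Quasi-linear and polynomial times for general $K$

Let $\alpha_p(K)$ be the supremum of the densities at which

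$$
q\mapsto1-\exp(-K\alpha q^{K-1}/2) \tag{C1}
$$

has no fixed point in $(0,1]$. This is the pure-literal threshold, and $\alpha_p(3)>1.63$.

**Theorem 2.**

*(a) For every $K\ge2$ and $\alpha>0$ there is $c>0$ such that, for every cooling schedule with $t\le N^{1+c/\ln\ln N}$, w.h.p. SA visits no solution.*

*(b) For $K\ge3$, $\alpha<\alpha_p(K)$ and any $z>1$, both ZTMC and SA with the linear schedule end in a solution w.h.p. when $t=N^z$.*

Part (a) uses variables of high degree, as do the mixing lower bounds of Ref. [12]. It shows that the polylogarithmic number of sweeps fitted for ZTMC in Ref. [1] cannot be the asymptotic law. Part (b) parallels the result of Ref. [13] for WalkSAT, and its repair trees are related to the minimal rearrangements of Ref. [14].

*Proof of (a).* Consider an isolated component with one central clause. The negation of each central literal occurs in $D$ further clauses, whose other variables occur nowhere else. The assignments violating only the central clause form a fraction $2^{-K}$ of all assignments of the component. If their number is $Z_1$, then

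$$
Z_0/Z_1\le2^K(1-2^{1-K})^D.
$$

A clause is the center of such a component with probability $e^{-O(D\ln D)}$. Take $D=\lfloor c_1\ln N/\ln\ln N\rfloor$ with $c_1$ small. The exploration of Section V A then finds $N^{1/4}$ such components w.h.p.

Couple their dynamics as in Section V C. For small $c$, w.h.p. each receives at most $Z_1/(2Z_0)$ proposals. The uniform law dominates $2^{-|V|}w_{\beta_1}$, so by Eq. (3) each component is never satisfied with probability at least $2^{-K-1}$. These events are conditionally independent, and w.h.p. at least one occurs. ∎

*Proof of (b).* In the Poisson branching process, the minimal size $f$ of a repair tree rooted at a literal satisfies

$$
f\overset d=1+\sum_{i=1}^{\mathrm{Poisson}(K\alpha/2)}\min(f_{i,1},\dots,f_{i,K-1}).
$$

The probability that no repair tree fits in $k$ generations is the $k$th iterate of Eq. (C1) from $1$. It tends to zero, so $f$ is finite almost surely.

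Iterating the recursion from zero gives variables $f_k\uparrow f$. For every $x>0$, their moments $m_k=\mathbb Ee^{\lambda f_k}$ satisfy

$$
m_{k+1}\le\exp\Big\{\lambda+\tfrac{K\alpha}2\big[e^{\lambda x}-1+\mathbb P(f>x)m_k\big]\Big\}.
$$

Choosing $x$ large and then $\lambda$ small keeps $m_k\le2$ for all $k$. Now suppose that $f$ has an exponential moment of order $\lambda$. The minimum of $K-1\ge2$ independent copies then has one of order $3\lambda/2$, and by the recursion so does $f$. Thus $f$ has all exponential moments, and $\mathbb P(f\ge\varepsilon\ln N)=o(1/N)$ for every $\varepsilon>0$.

Explore from the $K$ literals of a clause for $\lceil\varepsilon\ln N\rceil$ generations, querying every literal found. For small $\varepsilon$, the argument of Section VI A shows that the exploration has size at most $N^{1/8}$ and at most one collision, except with probability $o(1/N)$. A collision affects at most two of the $K\ge3$ branches, so some branch is a tree. By (E1), the probability that a given branch is a tree of this size but has no repair tree smaller than $\varepsilon\ln N$ is $o(1/N)$.

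Hence w.h.p. every clause is easy. By Lemma 5, ZTMC finds a solution from any start in $N^{1+O(\varepsilon)}$ steps w.h.p. The linear schedule follows as at the start of Section VI. ∎
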